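\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\real}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{A short proof of backward uniqueness for parabolic operators\\
with non-Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the backward uniqueness theorem of Del Santo, J\"ah and Paicu
[Osaka J. Math. {\bf 52} (2015), 793--815] for parabolic operators whose coefficients are
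Osgood continuous in time. The Carleman estimate and the paradifferential calculus are
replaced by one differential inequality for a quadratic form. The argument requires no
regularity in the space variables, so it also extends the theorem of Lions and Malgrange
from the Lipschitz modulus of continuity to every Osgood modulus.
\end{abstract}

\section{Introduction}

Whether the final state of a diffusion determines its past is a classical question. The answer
depends on the class of solutions, as the example of Tychonoff \cite{Ty} for the heat equation
shows, and it depends on how the coefficients vary in time. We are concerned with the second
aspect.

Reversing time, we work on $[0,T]\times\R^n$ with the \emph{backward parabolic} operator
\begin{equation}\label{P}
Pu=\partial_tu+\sum_{j,k=1}^n\partial_{x_j}\big(a_{jk}(t,x)\partial_{x_k}u\big)
+\sum_{k=1}^n b_k(t,x)\partial_{x_k}u+c(t,x)u .
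\end{equation}
Throughout, the coefficients are bounded measurable functions, $b_k$ and $c$ may take complex
values, $a_{jk}=a_{kj}$ is real, and for some $a_0\in(0,1]$
\begin{equation}\label{ell}
\sum_{j,k=1}^n a_{jk}(t,x)\xi_j\xi_k\ge a_0|\xi|^2,
\qquad (t,x,\xi)\in[0,T]\times\R^n\times\R^n .
\end{equation}
The operator $P$ has the \emph{uniqueness property} in a space of functions if $u=0$ is the only
element of that space with $Pu=0$ and $u(0,\cdot)=0$. The space used in the works below is
\[
\mathcal H:=L^2([0,T],H^2(\R^n))\cap H^1([0,T],L^2(\R^n)).
\]

Lions and Malgrange \cite{LM} obtained uniqueness when $t\mapsto a_{jk}(t,\cdot)$ is Lipschitz
continuous with values in $L^\infty(\R^n)$. Miller \cite{Mi} showed that H\"older continuity in
$t$ is not enough, and Mandache \cite{Ma} found counterexamples for moduli of continuity $\mu$
that violate the Osgood condition
\begin{equation}\label{Osgood}
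\int_0^1\frac{ds}{\mu(s)}=+\infty .
\end{equation}

Del Santo and Prizzi \cite{DSP1} proved that \eqref{Osgood} is sufficient when the $a_{jk}$ are
also $C^2$ in $x$. This extra assumption was weakened to $C^{1+\eps}$ by Del Santo \cite{DS} and
to Lipschitz continuity by Del Santo and Prizzi \cite{DSP2}. Then Del Santo, J\"ah and Paicu
\cite{DJP} reached the modulus $\omega(s)=\sqrt{\mu(s^2)}$ in $x$, under three further conditions
on $\omega$. The later paper \cite{DSP3}, in which Osgood continuity may fail at $t=0$, again
assumes Lipschitz continuity in $x$. All these proofs establish a Carleman estimate on each
Littlewood--Paley block, and they use the regularity in $x$ to control the resulting commutators.

Here we prove the theorem of \cite{DJP} without decomposing the solution. Let $A(t)$ be the
elliptic operator defined in \eqref{A} below. We follow the quantity
\[
E(t)=\|u\|_{L^2}^2-2\big\la u,(I+M)^{-1}u\big\ra,\qquad\text{where}\quad
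M(t)=\int_t^{t+\eps(t)}A(s)\,ds,\quad \eps'=\gamma\mu(\eps).
\]
A direct computation gives $E'\ge 2E/\eps$, so $u(0)=0$ implies $E\ge0$. The Osgood condition
lets us take $\eps$ arbitrarily small on all of $[0,T]$. In that limit $E$ tends to
$-\|u\|_{L^2}^2$, and therefore $u=0$. No commutator appears, and all hypotheses on the regularity
in $x$ can be dropped. We do not know of an earlier proof under \eqref{Osgood} alone.

Several ingredients come from earlier work. Smoothing the coefficients on a time scale tied to
the frequency is due to Colombini, De Giorgi and Spagnolo \cite{CDGS}. The equation for $\eps$
is a rewriting of the equation for Tarama's Carleman weight \cite{Ta}, in the form used in
\cite{DSP1,DJP}. Norms of negative order were used for this problem in \cite{DSP2,DJP}. The
inequality $E\ge0$ is a lower bound for a kind of Dirichlet quotient, in the tradition of
\cite{AN,BT,Ku}. Expressing such a bound by a differential inequality for an indefinite
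quadratic form is the cone condition from the theory of inertial manifolds; see \cite{MS} and
\cite[Sect.~2.7]{Ze}. Our contribution is the choice of $E$, built on the resolvent of the
time-averaged operator, and the identity \eqref{identity} that it satisfies.

Section~\ref{sec:result} contains the statement and its comparison with \cite{DJP}.
In Section~\ref{sec:tools} we fix the functional setting and prove a lemma on resolvents.
Section~\ref{sec:energy} gives the energy estimate and concludes the proof.

\section{The uniqueness result}\label{sec:result}

\begin{defi}
By a \emph{modulus of continuity} we mean a continuous, concave, strictly increasing function
$\mu$ on $[0,1]$ with $\mu(0)=0$. A bounded map $g$ from $[0,T]$ to a Banach space $\mathcal B$
is of class $C^\mu([0,T],\mathcal B)$ if, for some $C$, we have
$\|g(t)-g(s)\|_{\mathcal B}\le C\mu(|t-s|)$ whenever $|t-s|<1$.
\end{defi}

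Multiplying $\mu$ by a positive constant affects neither $C^\mu$ nor \eqref{Osgood}. We therefore
assume $\mu(1)=1$, and concavity gives
\begin{equation}\label{mu}
s\le\mu(s)\le1,\qquad s\in[0,1].
\end{equation}
We shall work in the space of weak solutions
\[
\mathcal W:=L^2([0,T],H^1(\R^n))\cap H^1([0,T],H^{-1}(\R^n)),
\]
which contains $\mathcal H$. The equation $Pu=0$ is understood in the sense of distributions.

\begin{thm}\label{main}
Let $\mu$ be a modulus of continuity for which \eqref{Osgood} holds, and let
\[
a_{jk}\in C^\mu([0,T],L^\infty(\R^n)),\qquad j,k=1,\dots,n .
\]
Then the operator \eqref{P} has the uniqueness property in $\mathcal W$, and in particular in
$\mathcal H$.
\end{thm}

\begin{rem}
Theorem~1 of \cite{DJP} is the statement for $\mathcal H$ with $b_k=0$, under these additional
assumptions: $\omega(s)=\sqrt{\mu(s^2)}$ is a modulus of continuity,
$a_{jk}\in L^\infty([0,T],C^\omega(\R^n))$, and
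\[
\int_0^h\frac{\omega(t)}t\,dt\le C\omega(h),\qquad
\frac{\omega(2^{-q})}{\omega(2^{-p})}\le C\omega(2^{p-q}),\qquad
\sum_{k\ge0}2^{(1-s)k}\omega(2^{-k})<+\infty
\]
for $0<h\le1$, $1\le p<q$ and $0<s<1$. It is thus a special case of Theorem~\ref{main}. In
particular the last two conditions can be removed, a point left open in \cite{DJP}.
\end{rem}

\begin{ex}
Let $T=1$ and $\mu(s)=s(1+|\log s|)$, and let $F\subset\R^n$ be a half-space or any other
measurable set. Theorem~\ref{main} applies to
$a_{jk}(t,x)=\big(1+\mu(t)\mathbf 1_F(x)\big)\delta_{jk}$. In general these coefficients are
neither Lipschitz continuous in $t$ nor continuous in $x$.
\end{ex}

\section{Elliptic operators and resolvents}\label{sec:tools}

\subsection{The equation in operator form}

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2=L^2(\R^n)$ and $H^1=H^1(\R^n)$. The
bracket $\la\cdot,\cdot\ra$ is the scalar product of $L^2$, extended to $H^{-1}\times H^1$. Let
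$\mathcal L$ be the space of bounded operators from $H^1$ to $H^{-1}$, and let $I\in\mathcal L$ be
the inclusion. We call $B\in\mathcal L$ \emph{symmetric} if
$\la Bv,v'\ra=\overline{\la Bv',v\ra}$ for all $v,v'\in H^1$.

Two standard facts will be used. The first is the Lax--Milgram lemma: if $B\in\mathcal L$ and
$\real\la Bv,v\ra\ge\kappa\|v\|_1^2$ for some $\kappa>0$ and all $v$, then $B$ is an isomorphism.
The second is that every $u\in\mathcal W$ belongs to $C([0,T],L^2)$, and $\|u\|^2$ is absolutely
continuous with derivative $2\real\la u',u\ra$; see \cite[Ch.~III, Lemma~1.2]{Te}. For
$u\in\mathcal H$ this is just the product rule.

Under the hypotheses of Theorem~\ref{main}, define symmetric operators $A(t)\in\mathcal L$ by
\begin{equation}\label{A}
A(t)v:=v-\sum_{j,k=1}^n\partial_{x_j}\big(a_{jk}(t,\cdot)\partial_{x_k}v\big)
\quad\text{for } t\in[0,T],\qquad A(t):=A(T)\quad\text{for } t>T .
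\end{equation}
By \eqref{ell} and the assumptions on the coefficients, there is $L\ge1$ such that, for
$v\in H^1$ and $t,s\ge0$ with $|t-s|\le1$,
\begin{equation}\label{hypA}
a_0\|v\|_1^2\le\la A(t)v,v\ra\le L\|v\|_1^2,\qquad
\|A(t)-A(s)\|_{\mathcal L}\le L\mu(|t-s|).
\end{equation}
If $u\in\mathcal W$ solves $Pu=0$, put $f:=-\sum_kb_k\partial_{x_k}u-(1+c)u$. After enlarging
$L$, we have for almost every $t$
\begin{equation}\label{eq}
u'=Au+f,\qquad \|f\|\le L\|u\|_1 .
\end{equation}

\subsection{An auxiliary lemma}

\begin{lem}\label{lem}
Let $M\in C^1([0,T],\mathcal L)$, with $M(t)$ symmetric and $\la M(t)v,v\ra\ge\kappa\|v\|_1^2$ for
some $\kappa>0$ and all $t$, $v$. For $u\in\mathcal W$ set
\begin{equation}\label{wzE}
w:=(I+M)^{-1}u,\qquad z:=u-2w,\qquad E:=\la u,z\ra=\|u\|^2-2\la u,w\ra .
\end{equation}
Then $E$ is real and absolutely continuous on $[0,T]$, and for almost every $t$
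\begin{gather}
2Mw=u+z,\label{L1}\\
\tfrac12E'=\real\la u',z\ra+\la M'w,w\ra,\label{L2}\\
\|u\|^2+2E\le\la Mu,u\ra.\label{L3}
\end{gather}
\end{lem}

\begin{proof}
By the Lax--Milgram lemma, $J:=(I+M)^{-1}$ exists as a bounded operator from $H^{-1}$ to $H^1$.
It is $C^1$ in $t$, with $J'=-JM'J$. Since $I+M$ is symmetric,
$\la g,Jh\ra=\overline{\la h,Jg\ra}$ for $g,h\in H^{-1}$. Hence $\la u,w\ra=\la u,Ju\ra$ is real.
As $u\in H^1([0,T],H^{-1})$, this function is absolutely continuous, and
\[
\frac d{dt}\la u,Ju\ra=\la u',Ju\ra+\la u,Ju'\ra-\la u,JM'Ju\ra
=2\real\la u',w\ra-\la M'w,w\ra .
\]
Together with $(\|u\|^2)'=2\real\la u',u\ra$, this proves \eqref{L2}.

Next, $Mw=u-w=z+w=\frac12(u+z)$, which contains \eqref{L1}. Expanding $u=z+2w$, we get, whenever
$u(t)\in H^1$,
\[
\la Mu,u\ra=\la Mz,z\ra+4\real\la Mw,z+w\ra=\la Mz,z\ra+\|u+z\|^2\ge\|u\|^2+2E. \qedhere
\]
\end{proof}

\section{The energy estimate}\label{sec:energy}

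\subsection{The time scale}

Set $\gamma:=5L^2/a_0^2$ and let $0<\delta\le a_0/L^2$; note that $\delta\le1$. By \eqref{Osgood},
the map $r\mapsto\int_r^\delta ds/\mu(s)$ is a decreasing bijection from $(0,\delta]$ onto
$[0,+\infty)$. It is $C^1$ and its derivative does not vanish. The relation
\[
\int_{\eps(t)}^\delta\frac{ds}{\mu(s)}=\gamma(T-t)
\]
therefore defines a function $\eps\in C^1([0,T])$ with
\begin{equation}\label{eps}
\eps'=\gamma\mu(\eps),\qquad 0<\eps(0)\le\eps(t)\le\delta .
\end{equation}
This is the only use of the Osgood condition.

\subsection{Regularization in $t$}

Define
\begin{equation}\label{M}
M(t):=\int_t^{t+\eps(t)}A(s)\,ds,\qquad t\in[0,T].
\end{equation}
Since $A$ is continuous with values in $\mathcal L$, we have $M\in C^1([0,T],\mathcal L)$ and
\[
M'(t)=\eps'(t)A(t+\eps(t))+\big(A(t+\eps(t))-A(t)\big).
\]
Moreover $M(t)/\eps(t)$ is the mean value of $A$ over $[t,t+\eps(t)]$. From \eqref{hypA} and
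\eqref{eps} we obtain, for $v\in H^1$,
\begin{gather}
a_0\eps(0)\|v\|_1^2\le\la Mv,v\ra\le L\delta\|v\|_1^2,\label{M1}\\
\|A-M/\eps\|_{\mathcal L}\le L\mu(\eps),\qquad
\la M'v,v\ra\ge(a_0\gamma-L)\mu(\eps)\|v\|_1^2.\label{M2}
\end{gather}
In particular Lemma~\ref{lem} applies to $M$.

\subsection{The differential inequality}

\begin{prop}\label{prop}
Let $u\in\mathcal W$ satisfy \eqref{eq}, and let $E$ be given by \eqref{wzE} with $M$ as in
\eqref{M}. Then $E'\ge2E/\eps$ almost everywhere in $[0,T]$.
\end{prop}

\begin{proof}
By \eqref{eq}, the relation $u=z+2w$ and \eqref{L1},
\[
u'=Az+2Aw+f=Az+\frac{u+z}\eps+2(A-M/\eps)w+f .
\]
We insert this in \eqref{L2}. Since $\la u,z\ra=E$, the result is
\begin{equation}\label{identity}
\frac{E'}2-\frac E\eps=\la Az,z\ra+\frac{\|z\|^2}\eps+\la M'w,w\ra
+2\real\la(A-M/\eps)w,z\ra+\real\la f,z\ra .
\end{equation}
By \eqref{hypA} and \eqref{M2}, the first three terms on the right add up to at least
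\[
a_0\|z\|_1^2+\frac{\|z\|^2}\eps+(a_0\gamma-L)\mu(\eps)\|w\|_1^2 .
\]
For the other two we use \eqref{M2}, \eqref{eq} and Young's inequality:
\begin{align*}
2|\la(A-M/\eps)w,z\ra|&\le2L\mu(\eps)\|w\|_1\|z\|_1
\le\frac{a_0}2\|z\|_1^2+\frac{2L^2}{a_0}\mu(\eps)^2\|w\|_1^2,\\
|\la f,z\ra|&\le\frac{\|z\|^2}\eps+\frac{L^2\eps}4\|z+2w\|_1^2
\le\frac{\|z\|^2}\eps+\frac{L^2\eps}2\|z\|_1^2+2L^2\eps\|w\|_1^2 .
\end{align*}
By \eqref{mu}, both $\mu(\eps)^2$ and $\eps$ are at most $\mu(\eps)$. Hence
\[
\frac{E'}2-\frac E\eps\ge\frac{a_0-L^2\eps}2\,\|z\|_1^2
+\Big(a_0\gamma-L-\frac{2L^2}{a_0}-2L^2\Big)\mu(\eps)\|w\|_1^2 .
\]
The first coefficient is nonnegative because $\eps\le\delta\le a_0/L^2$. So is the second,
because $a_0\gamma=5L^2/a_0$ and $a_0\le1\le L$.
\end{proof}

\subsection{End of the proof}

Let $u\in\mathcal W$ satisfy $Pu=0$ and $u(0)=0$. Then $E(0)=0$. By Proposition~\ref{prop}, the
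absolutely continuous function $E(t)\exp\big(-2\int_0^tds/\eps(s)\big)$ is nondecreasing, so
$E\ge0$ on $[0,T]$. Now \eqref{L3} and \eqref{M1} give
\[
\int_0^T\|u\|^2\,dt\le\int_0^T\la Mu,u\ra\,dt\le L\delta\int_0^T\|u\|_1^2\,dt .
\]
The last integral is finite and does not depend on $\delta$. Letting $\delta\to0$, we obtain
$u=0$. This proves Theorem~\ref{main}. \qed

\begin{rem}
The proof uses only the symmetry of $A(t)$, together with \eqref{hypA} and \eqref{eq}. It remains
valid when $H^1\subset L^2\subset H^{-1}$ is replaced by any triple $V\subset H\subset V'$ of
Hilbert spaces with continuous dense embeddings. For instance, Theorem~\ref{main} holds on any
open subset of $\R^n$, with homogeneous Dirichlet or Neumann conditions in variational form.
\end{rem}

\end{document}
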